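\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{\bf Model-Free and Asymptotically Optimal Interim Monitoring of
Sequential Multiple Assignment Randomized Trials with Random Stage Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
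\maketitle

\begin{abstract}
At an interim analysis of a sequential multiple assignment randomized trial (SMART), many participants are partway through treatment. \citet{manschot} showed how to use their data when stages have fixed lengths. They obtained independent increments for two stages with correct regression models, and left random stage times open. We allow any number of stages, whose timing may depend on treatments and outcomes in any way. We construct an estimator of the regime values that requires no model and only a second moment. It has a Gaussian approximation with the independent increments structure, uniformly over calendar time, enrollment schedules and large nonparametric classes of distributions. It also attains the semiparametric variance bound at every distribution and at all analysis times simultaneously. We then prove that the resulting monitoring rules are asymptotically optimal. For one contrast, among all rules with the same error spending, the boundary rule is the most likely to have stopped for efficacy by each time, under every local alternative. This holds for group sequential and for continuous monitoring. For several contrasts, a sequential minimax theorem shows that it suffices to monitor the estimator.
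\end{abstract}

\section{Introduction}\label{s:intro}

A treatment regime prescribes a treatment at each of several decision points as a function of a patient's history, and its value is the mean outcome it would produce. A SMART randomizes participants at each decision point, so that the values of several regimes can be compared \citep{murphy2005,tsiatis2019}. Such trials are long, which makes early stopping attractive. It also means that much of the information at an interim analysis comes from unfinished trajectories.

\citet{wu} monitor a SMART using participants who have finished. \citet{manschot} introduced the interim augmented inverse probability weighted estimator (IAIPWE), which also uses the others. Their Theorems 1 and 2 give its asymptotic normality and the joint law of the sequential test statistics at finitely many analyses. They assume fixed times between stages. Their proof of independent increments (Appendix J) treats two stages and uses the true regression functions. Section~\ref{s:examples} shows that their conclusions can fail if stage times are random or the regression functions are wrong. \citet{wang} treat survival outcomes in SMARTs with weighted log-rank statistics.

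More is known outside SMARTs. Efficient estimators, when available, have independent increments \citep{scharfstein,jt1997}. For single-stage trials with a random outcome lag, \citet{td2022} derive the efficient influence function and verify this property for the optimal augmentation, which in practice they approximate. \citet{vanlancker} and \citet{td2025} restore independent increments for inefficient estimators by combining them linearly across finitely many analyses; this need not make them efficient. \citet{lindon} give time-uniform inference under delay for a different estimand, the reward accrued by a calendar time.

Efficiency at each analysis does not by itself show that a monitoring rule is optimal. \citet{sobel} and \citet{brown} proved that monotone sequential tests form an essentially complete class in one-parameter exponential families. \citet{hirano} and \citet{adusumilli} derive limit experiments for sequential designs. The latter obtains optimal tests following a given stopping time, which for a contrast is required to be asymptotically a function of that contrast's efficient score. We optimize over the stopping time as well. Unfinished trajectories add a difficulty: the least favorable submodel changes from one analysis to the next, so no single one-parameter submodel yields the bound.

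We obtain an estimator that has independent increments without any model (Theorem~\ref{t:gauss}) and is efficient at every distribution (Theorem~\ref{t:eff}). We then show that monitoring it is optimal (Theorems~\ref{t:ump} and~\ref{t:minimax}). Sections~\ref{s:frame} and~\ref{s:complete} give the framework and review estimation from complete data. Section~\ref{s:est} defines the estimator, Section~\ref{s:interim} treats boundaries and optimality, and Section~\ref{s:examples} gives two examples. Proofs are in the appendices.

\section{Statistical framework}\label{s:frame}

A complete trajectory in a $K$-stage SMART is $W=(X_1,A_1,\ldots,X_K,A_K,X_{K+1})$. The treatment $A_k$ takes finitely many values, and $X_k$ is a Euclidean vector. One coordinate of $X_k$ is the time $T_k$ since enrollment at which $X_k$ and $A_k$ are recorded, and $X_{K+1}=(T_{K+1},Y)$ contains the outcome $Y$. We assume only that
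\[
0=T_1\le T_2\le\cdots\le T_{K+1}\le\tau
\]
for a known maximal follow-up time $\tau>0$. A visit without randomization is a stage with one available treatment, and a trajectory that ends early has tied times. Let $H_k=(X_1,A_1,\ldots,A_{k-1},X_k)$. The randomization probabilities $\pi_k(a,H_k)=\pr(A_k=a\mid H_k)$ are known.

For regimes $d^0,\ldots,d^L$, let $\zeta=(\zeta^0,\ldots,\zeta^L)^\top$, where
\[
\zeta^\ell=Y\prod_{k=1}^K\frac{I\{A_k=d_k^\ell(H_k)\}}{\pi_k(A_k,H_k)} .
\]
Under consistency, positivity and sequential randomization, the vector of values is $V=V(P)=\E_P\zeta$ \citep{tsiatis2019}. Our model $\cM$ consists of \emph{all} laws $P$ of $W$ with the given $\pi_k$ and $\E_P|\zeta|^2<\infty$. The moment condition holds if $\E Y^2<\infty$ and the nonzero randomization probabilities are bounded away from zero.

The record of a participant followed for time $u$ is
\[
W(u)=\big\{I(T_k\le u)(1,X_k,A_k):k=1,\ldots,K+1\big\},\qquad A_{K+1}=0.
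\]
Write $\Pi_uf=\E\{f(W)\mid W(u)\}$. The $\sigma$-fields generated by $W(u)$ increase with $u$; they are trivial for $u<0$ and equal $\sigma(W)$ for $u\ge\tau$.

Participants enroll at calendar times $E_1\le\cdots\le E_N$, which may depend on $N$. As in \citet{manschot}, enrollment is independent of the independent and identically distributed trajectories $W_1,\ldots,W_N$. We condition on the $E_i$. The data at calendar time $t$ are the records $W_i(t-E_i)$, and $n(t)=\#\{i:E_i\le t\}$ is the number enrolled. Monitoring starts at time $t_0$, and throughout we assume that, for some $\epsilon\in(0,1)$,
\begin{equation}\label{e:A1}
n(t_0-\tau)\ge\epsilon N.
\end{equation}
Without this condition, root-$N$ estimation is impossible when $Y$ is independent of the rest of $W$ and is recorded at $\tau$. Where stated, we also assume that, for a distribution function $F$,
\begin{equation}\label{e:A2}
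\sup_t|n(t)/N-F(t)|\to0 .
\end{equation}

Hypotheses concern contrasts of $V$. Superiority hypotheses have the form $c_\ell^\top V\le\delta$, with a fixed control value absorbed in $\delta$. Homogeneity has the form $CV=0$ for a matrix $C$.

\section{AIPWE for complete data}\label{s:complete}

For a function $f$ of $(H_k,A_k)$, put $\nabla_kf=f-\sum_a\pi_k(a,H_k)f(H_k,a)$, which has mean zero. With the true $Q$-functions, the augmented inverse probability weighted estimator (AIPWE) of \citet{zhang2013} is the sample mean of
\[
\xi=\zeta-\sum_{k=1}^K\nabla_kf_k,\qquad f_k=\E(\zeta\mid H_k,A_k).
\]
Let $L^2_0$ be the mean-zero subspace of $L^2(P)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Successive conditioning gives an orthogonal decomposition $L_0^2=\cS\oplus\cA$. The space $\cA$ consists of the sums $\sum_{k\le K}\nabla_kg_k$. The space $\cS$ consists of the sums $\sum_{k\le K+1}g_k(H_k)$ with $\E(g_k\mid H_{k-1},A_{k-1})=0$. The coordinates of $\xi-V$ are the projections of those of $\zeta-V$ on $\cS$.

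The accrual of information within a trajectory is described by the nondecreasing matrix function
\[
\Lambda(u)=\var(\Pi_u\xi),
\]
which vanishes for $u<0$. Integrals with respect to $\Lambda$ are over $[0,\tau]$ and include its jump at $0$.

\section{Interim AIPW estimator}\label{s:est}

Choose a grid $0=u_0<\cdots<u_J=\tau$ of follow-up times, and vector-valued functions $m_j$ of $W(u_j)$ with $\E m_J=V$. Put $m_{-1}=0$ and $D_{j,i}=m_j(W_i)-m_{j-1}(W_i)$, and consider
\begin{equation}\label{e:est}
\wh V(t)=\sum_{j=0}^J\frac1{n(t-u_j)}\sum_{i=1}^{n(t-u_j)}D_{j,i}.
\end{equation}
Each increment is averaged over everyone who enrolled early enough to supply it, whatever stage they have reached. Hence $\wh V(t)$ is unbiased however the stage times behave, and
\begin{equation}\label{e:cov}
\cov\{\wh V(s),\wh V(t)\}=\sum_{j,j'}\frac{\cov(D_{j,1},D_{j',1})}{\max\{n(s-u_j),n(t-u_{j'})\}}.
\end{equation}
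If the increments are uncorrelated, \eqref{e:cov} depends only on $s\vee t=\max(s,t)$, which is the independent increments structure.

To recover the IAIPWE, suppose that the stage times are fixed and take $u_k=T_{k+1}$. Let $L_1,\ldots,L_K$ be working regression functions, $L_{K+1}=Y$, and $\omega_k$ the inverse probability weight through stage $k$. Set $m_0=L_1$ and $m_k-m_{k-1}=\omega_k(L_{k+1}-L_k)$. For $K=2$, \eqref{e:est} is then a rearrangement of equation (5) of \citet{manschot} with known propensities.

We choose the $m_j$ so that the increments are nearly uncorrelated under every law. Let $r=r_N$ be integers with $r\to\infty$ and $r=o(\log N)$. Let $\zeta^{[r]}$ be $\zeta$ with its coordinates clipped to $[-r,r]$. Let $\chi$ clip each coordinate of each $X_k$ to $[-r,r]$ and round it down to a multiple of $2^{-r}$. Put $n_0=n(t_0-\tau)$.
\begin{enumerate}
\item[(1)] The first $r$ participants form a pilot group. The grid consists of $0$, $\tau$ and all their times $T_k$, so that $J\le Kr+1$. The pilot group is then set aside, and $N$ and $n(\cdot)$ refer to the remaining participants.
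\item[(2)] For $j<J$, let $\cP_j$ be the finite partition generated by $\chi W(u_0),\ldots,\chi W(u_j)$. Assign participant $i$ to fold $i$ modulo $3$. All fits below use only participants $i\le n_0$, and the mean of an empty cell is zero.
\item[(3)] For fold $v$, use fold $v+1$ to compute the means $\wh f_k$ of $\zeta^{[r]}$ in the cells of $(\chi H_k,A_k)$. Put $\wh\psi=\sum_k\nabla_k\wh f_k$ and $\wh m_J=\zeta-\wh\psi$.
\item[(4)] Use fold $v+2$ to compute, for $j<J$, the means $\wh m_j$ of $\zeta^{[r]}-\wh\psi$ in the cells of $\cP_j$. For $i$ in fold $v$, put $\wh D_{j,i}=\wh m_j(W_i)-\wh m_{j-1}(W_i)$, with $\wh m_{-1}=0$.
\end{enumerate}
From now on, $\wh V(t)$ is \eqref{e:est} with these increments. With $\wh\Lambda_j$ the empirical covariance matrix of $\wh D_{j,1},\ldots,\wh D_{j,n_0}$, let
\[
\wh\Sigma(t)=\sum_{j=0}^J\frac{N}{n(t-u_j)}\wh\Lambda_j .
\]
Both quantities are computable at time $t\ge t_0$, as is $\wh\Sigma(\infty)=\sum_j\wh\Lambda_j$. The ingredients are familiar: partitioning regression \citep{gyorfi}, and cross-fitting \citep{chernozhukov} with separate folds for separate fits \citep{newey}. That consistent regression suffices for efficiency at a single analysis of a randomized trial is also known \citep{wager}.

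\begin{theorem}\label{t:gauss}
Let $P_N\in\cM$ be any sequence of laws under which $|\zeta|^2$ is uniformly integrable. There are covariance matrices $\Sigma_N(t)$, determined by $P_N$, the enrollment times and the grid, and processes $G_N$ on an enlarged probability space with the following properties. Given the grid, $G_N$ is centered Gaussian with $\cov\{G_N(s),G_N(t)\}=\Sigma_N(s\vee t)$, and
\[
\sup_{t\ge t_0}\big|N^{1/2}\{\wh V(t)-V(P_N)\}-G_N(t)\big|\overset{p}{\to}0,\qquad
\sup_{t\ge t_0}\big|\wh\Sigma(t)-\Sigma_N(t)\big|\overset{p}{\to}0 .
\]
The matrices are uniformly bounded, $\Sigma_N(\infty)\le\Sigma_N(t)\le\epsilon^{-1}\Sigma_N(\infty)$, and $c^\top\Sigma_N(\infty)c\ge\var_{P_N}(c^\top\xi)-o(1)$ for each $c$.
\end{theorem}

The sequences of laws and of enrollment times are arbitrary. The approximation is therefore uniform over all schedules satisfying \eqref{e:A1} and, for example, all laws with $\E|\zeta|^{3}$ below a given constant. It does not require the fits to be close to the true regressions.

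Fix $P\in\cM$. Call $P_N\in\cM$ a \emph{local sequence} with direction $h\in L^2(P)$ if $|\zeta|^2$ is uniformly integrable under the $P_N$ and
\[
\int\big\{N^{1/2}(dP_N^{1/2}-dP^{1/2})-\tfrac12h\,dP^{1/2}\big\}^2\to0 .
\]
The constant sequence $P_N=P$ is an example. Below, $\xi$ and $\Lambda$ are computed under $P$.

\begin{theorem}\label{t:eff}
For every $P\in\cM$ and every local sequence,
\[
\sup_{t\ge t_0}\Big|\wh\Sigma(t)-\int\frac{N}{n(t-u)}\,d\Lambda(u)\Big|\overset{p}{\to}0 .
\]
Under \eqref{e:A2}, the finite-dimensional distributions of $N^{1/2}\{\wh V(t)-V(P_N)\}$, $t\ge t_0$, converge to those of a centered Gaussian process $G$ with covariance $\Sigma(s\vee t)$, where
\begin{equation}\label{e:bound}
\Sigma(t)=\int\frac{d\Lambda(u)}{F(t-u)} .
\end{equation}
If $F$ is continuous, there is weak convergence in the supremum norm on every compact interval in $[t_0,\infty)$.
\end{theorem}

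The matrix \eqref{e:bound} is the semiparametric variance bound at time $t$, in the form given by the theory of monotone coarsening \citep{robins,tsiatis2006}; see \eqref{e:op} below. Thus one estimator attains the bound at every law in $\cM$ and at every analysis time.

\section{Interim analysis for SMARTs}\label{s:interim}

\subsection{Hypothesis testing and stopping boundaries}

For the hypotheses $c_\ell^\top V\le\delta$, $\ell=1,\ldots,q$, define
\[
Z^\ell(t)=N^{1/2}\{c_\ell^\top\wh V(t)-\delta\}/\wh\sigma_\ell(t),\qquad\wh\sigma_\ell^2(t)=c_\ell^\top\wh\Sigma(t)c_\ell .
\]
By Theorem~\ref{t:gauss}, for $s\le t$ the large-sample correlation of $Z^\ell(s)$ and $Z^{\ell'}(t)$ is $\wh\sigma_\ell(t)/\wh\sigma_\ell(s)$ times that of $Z^\ell(t)$ and $Z^{\ell'}(t)$. This is the structure in Theorem 2 of \citet{manschot}, with regime-specific information fractions.

For analyses at $t_1<\cdots<t_S$ in $[t_0,\infty)$, we use error spending \citep{lan}. Fix $0<\alpha_1<\cdots<\alpha_S<1$. Let $\widetilde Z^\ell_s$ be the standardized contrasts of a centered Gaussian vector with covariance $\wh\Sigma(t_s\vee t_{s'})$. Determine $\wh b_s$ recursively from
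\[
\pr\big(\max_\ell\widetilde Z^\ell_{s'}>\wh b_{s'}\text{ for some }s'\le s\big)=\alpha_s .
\]
This requires no model for future enrollment.

\begin{corollary}\label{c:level}
In Theorem~\ref{t:gauss}, suppose that $\liminf\var_{P_N}(c_\ell^\top\xi)>0$ for each $\ell$.
\begin{enumerate}
\item[(a)] The probability that $Z^\ell(t_{s'})>\wh b_{s'}$ for some $s'\le s$ and some true hypothesis $\ell$ has limit superior at most $\alpha_s$. It tends to $\alpha_s$ if $c_\ell^\top V(P_N)=\delta$ for all $\ell$.
\item[(b)] For a single true hypothesis, let $\wh x(t)=\wh\sigma^2(\infty)/\wh\sigma^2(t)$. If $b$ is continuous on $[\epsilon,1]$ and $B$ is standard Brownian motion, then
\[
\limsup P_N\big[Z(t)\ge b\{\wh x(t)\}\text{ for some }t\ge t_0\big]\le\pr\big\{B(x)\ge x^{1/2}b(x)\text{ for some }x\in[\epsilon,1]\big\}.
\]
\end{enumerate}
\end{corollary}

Part (b) permits analyses at arbitrary data-dependent times. Pocock and O'Brien--Fleming boundaries correspond to constant $b$ and to $b(x)\propto x^{-1/2}$.

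\subsection{Power and optimality}

Assume \eqref{e:A2}. Fix one contrast $c$ and a law $P\in\cM$ with $c^\top V(P)=\delta$ and $\var(c^\top\xi)>0$. Put $\sigma^2(t)=c^\top\Sigma(t)c$. Every local sequence has a \emph{drift} $\theta=\lim N^{1/2}\{c^\top V(P_N)-\delta\}$, by Lemma~\ref{l:local}.

Let $\cT\subset[t_0,\infty)$ be the set of analysis times. A \emph{rule} either stops at some $t\in\cT$, declaring efficacy or futility, or never stops. It may use all data available at $t$, independent randomization, and even knowledge of $P$. Let $\Eff(t)$ and $\Fut(t)$ be the events that it has stopped by time $t$ for efficacy and for futility.

The \emph{boundary rule} stops at the first $t\in\cT$ with $Z(t)\ge b(t)$, for efficacy, or $Z(t)\le a(t)$, for futility; efficacy takes precedence in a tie. Let $\alpha_\theta(t)$ and $\beta_\theta(t)$ be the probabilities of $\Eff(t)$ and $\Fut(t)$ when $Z(t)$ is replaced by $\{\theta+c^\top G(t)\}/\sigma(t)$. We allow two settings.
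\begin{itemize}
\item $\cT$ is finite and $a\le b$. Any value of $a$ may be $-\infty$, and any value of $b$ may be $+\infty$.
\item $\cT$ is a compact interval and $F$ is continuous. The boundaries satisfy $a<b$, each is continuous or identically infinite, and $\alpha_0+\beta_0<1$ on $\cT$.
\end{itemize}

\begin{theorem}\label{t:ump}
(a) Along every local sequence with drift $\theta$, the boundary rule satisfies $P_N\{\Eff(t)\}\to\alpha_\theta(t)$ and $P_N\{\Fut(t)\}\to\beta_\theta(t)$ for all $t\in\cT$.

(b) Consider any sequence of rules such that
\begin{equation}\label{e:similar}
P_N\{\Eff(t)\}\to\alpha_0(t),\qquad P_N\{\Fut(t)\}\to\beta_0(t),\qquad t\in\cT,
\end{equation}
along every local sequence with $c^\top V(P_N)=\delta$ for all $N$. Then, along every local sequence with $\theta>0$ and for every $t\in\cT$,
\[
\limsup P_N\{\Eff(t)\}\le\alpha_\theta(t),\qquad\liminf P_N\{\Fut(t)\}\ge\beta_\theta(t).
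\]
If $\theta<0$, then $\liminf P_N\{\Eff(t)\}\ge\alpha_\theta(t)$ and $\limsup P_N\{\Fut(t)\}\le\beta_\theta(t)$.
\end{theorem}

Condition \eqref{e:similar} says that the competitor spends its error on the same schedule under the null hypothesis. It holds for error spending rules based on any regular asymptotically linear estimators with consistently estimated covariances. It cannot be replaced by an upper bound, because forgoing early stopping increases final power.

Without a futility boundary, the theorem says that the boundary rule has both the greatest power and the stochastically smallest stopping time. It therefore also has the smallest expected sample size. These statements hold under every local alternative, whatever happens to the nuisance parameters. To size a trial for a difference $\delta_1$ above $\delta$, set $\alpha_\theta(\max\cT)$ equal to the desired power, with $\theta=N^{1/2}\delta_1$. Only $F$ and the scalar function $c^\top\Lambda c$ must be specified.

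\subsection{Several regimes and the test for homogeneity}

With several contrasts there is in general no uniformly most powerful test, even at a single analysis. We compare rules by their worst case over nuisance parameters.

Assume \eqref{e:A2}, fix $P\in\cM$, and fix analyses $t_1<\cdots<t_S$. Let $C$ have $q$ rows, with $\var(C\xi)$ nonsingular; redundant contrasts are omitted. The drift of a local sequence is now $\theta=\lim N^{1/2}C\{V(P_N)-V(P)\}$. A rule announces an outcome $O_N$ in a finite set. Each outcome $o$ specifies an analysis $s(o)$ and a decision, such as the set of regimes declared superior. The event $\{O_N=o\}$ must be determined by the data at $t_{s(o)}$ and independent randomization. Let $\varrho(\theta,o)$ be any real loss function. In the \emph{Gaussian trial}, one observes only $\theta+CG(t_s)$ at analysis $s$.

\begin{theorem}\label{t:minimax}
For every sequence of rules $O_N$ there is a randomized rule $\widetilde O$ in the Gaussian trial such that, simultaneously for all $\theta\in\mathbb R^q$,
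\[
\E_\theta\,\varrho(\theta,\widetilde O)\le\sup\,\limsup_N\E_{P_N}\varrho(\theta,O_N),
\]
where the supremum is over local sequences with drift $\theta$. Conversely, take any rule in the Gaussian trial whose decision probabilities are almost everywhere continuous, and apply it to $N^{1/2}C\{\wh V(t_s)-V(P)\}$. Its risk converges to its Gaussian risk along every local sequence.
\end{theorem}

In a test, $CV(P)$ is the null value; for homogeneity it is zero. No condition like \eqref{e:similar} is needed here. The design of a monitoring rule for several regimes thus reduces to a problem about a $q$-dimensional Gaussian process.

\section{Examples}\label{s:examples}

Both examples have $K=1$, a single treatment, and uniform enrollment on $[0,4\tau]$.

\emph{Outcome-dependent timing.} Let $Y$ be Bernoulli with mean $1/2$, recorded at $\tau/2$ if $Y=1$ and at $\tau$ if $Y=0$. There are no covariates. If the IAIPWE is applied as though stage times were fixed, it equals the mean of the recorded outcomes. At $t=2\tau$ this tends to $(3/8)/(3/8+1/4)=3/5$, so the estimator is inconsistent. Our estimator is consistent. Here $\Pi_u\xi=Y$ for $u\ge\tau/2$, because the absence of a report reveals that $Y=0$. Hence $\Sigma(2\tau)=(1/4)/(3/8)=2/3$. The mean over participants enrolled for at least time $\tau$ has asymptotic variance $1$.

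\emph{An incorrect regression function.} Let a baseline covariate $X$ and the outcome $Y$ be independent with unit variances. Let $Y$ be recorded at $\tau$, and use the IAIPWE with working function $L_1=X$. The increments are $X$ and $Y-X$. By \eqref{e:cov}, $N$ times its covariance at times $2\tau$ and $3\tau$ tends to $2$, whereas $N$ times its variance at $3\tau$ tends to $8/3$. Independent increments therefore fail. Our estimator has this property, and $\Sigma(3\tau)=2$.

\section{Discussion}\label{s:discuss}

Valid and efficient monitoring of a SMART requires neither fixed stage times nor regression models. For one contrast, the choice of an error spending schedule determines an asymptotically optimal rule.

Validity is uniform over distributions, whereas efficiency is proved at each distribution and in its local neighborhoods, with no rate. We have not studied finite-sample performance, and the partitions above will be too fine when there are many covariates. The proof of Theorem~\ref{t:gauss} uses only that the partitions are fixed in advance of the fits, have $N^{o(1)}$ cells, and that the $\cP_j$ are nested and observable at $u_j$. Coarser partitions, for example by treatment and response status, therefore remain valid at some cost in efficiency. We have not treated dropout, response-adaptive randomization, or drift in the enrolled population.

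\section*{Appendix A: Proof of Theorem~\ref{t:gauss}}

We prove the theorem for an arbitrary deterministic sequence of grids with $J\le Kr+1$. The conclusions then hold uniformly over such grids, and we may condition on the pilot group. Norms and expectations refer to $P_N$.

\emph{Step 1: population versions.} Define
\[
f_k^\circ=\E(\zeta^{[r]}\mid\chi H_k,A_k),\qquad\psi^\circ=\sum_k\nabla_kf_k^\circ,\qquad\xi^\circ=\zeta^{[r]}-\psi^\circ .
\]
Let $m_j^\circ=\E(\xi^\circ\mid\cP_j)$ for $0\le j<J$, $m_J^\circ=\xi^\circ$ and $m_{-1}^\circ=0$. The partitions are nested, so the increments $D_j^\circ=m_j^\circ-m_{j-1}^\circ$ are uncorrelated. Their coordinates are $O(r)$. Each $\nabla_k$ is an $L^2$ contraction, so $\|D_j^\circ\|\le\|\xi^\circ\|\le(K+1)\|\zeta\|$. Put
\[
\Lambda_j^\circ=\var(D_j^\circ),\qquad\Sigma_N(t)=\sum_j\frac N{n(t-u_j)}\Lambda_j^\circ .
\]
Then $\Sigma_N(\infty)=\var(\xi^\circ)$, and \eqref{e:A1} gives the stated upper and lower bounds on $\Sigma_N(t)$. By the projection property of $\xi$, $\var\{c^\top(\zeta-\psi^\circ)\}\ge\var(c^\top\xi)$. Uniform integrability gives $\|\zeta-\zeta^{[r]}\|\to0$. Together these prove the last assertion of the theorem.

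\emph{Step 2: error of the fits.} Consider cell means $\wh f$ of a scalar $f$ with $|f|\le M$, computed from $n$ observations on a partition $\cP$. If a cell has probability $p>0$ and count $n'$, the conditional mean squared error of its mean is at most $2M^2/(n'+1)$, also when $n'=0$. Since $\E\{1/(n'+1)\}\le1/\{(n+1)p\}$,
\[
\E\|\wh f-\E(f\mid\cP)\|^2\le2M^2|\cP|/(n+1).
\]
A cell of $\cP_j$ is determined by $\chi W$ and the positions of the $T_k$ in the grid. All our partitions thus have $e^{O(r)}(J+2)^{K+1}=N^{o(1)}$ cells. In our fits $M=O(r)$ and $n\ge\lfloor\epsilon N/3\rfloor$. Hence $\E\|\wh\psi-\psi^\circ\|^2\le N^{-1+o(1)}$. Conditioning on $\wh\psi$ and applying the bound again gives $\E\|\wh m_j-m_j^\circ\|^2\le N^{-1+o(1)}$ for $j<J$. Also $\wh m_J-m_J^\circ=\zeta-\zeta^{[r]}-(\wh\psi-\psi^\circ)$. Let $e_j^v=\wh m_j-\wh m_{j-1}-D_j^\circ$, with the fits for fold $v$. Then
\[
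\rho_N:=\sum_v\sum_j(\E\|e_j^v\|^2)^{1/2}\le3\|\zeta-\zeta^{[r]}\|+N^{-1/2+o(1)}\to0 .
\]

\emph{Step 3: linearization.} Let $\mu_j^v=\int e_j^v\,dP_N$. Since $\int\wh m_J\,dP_N=V$, we have $\sum_j(\E D_j^\circ+\mu_j^v)=V$ for each $v$. Write $n_j=n(t-u_j)$, and let $n_j^v$ count the indices $i\le n_j$ in fold $v$. Then
\begin{align*}
\wh V(t)-V={}&\sum_j\frac1{n_j}\sum_{i\le n_j}\{D_j^\circ(W_i)-\E D_j^\circ\}\\
&+\sum_{v,j}\frac1{n_j}\sum_{i\le n_j,\ i\in\text{fold }v}\{e_j^v(W_i)-\mu_j^v\}+\sum_{v,j}\Big(\frac{n_j^v}{n_j}-\frac13\Big)\mu_j^v .
\end{align*}
Fold $v$ is independent of its fits, $n_j\ge\epsilon N$, and $|n_j^v/n_j-1/3|\le1/n_j$. By Doob's inequality, the supremum over $t\ge t_0$ of the norm of the second line has mean at most $3\rho_N/(\epsilon N^{1/2})$. It is therefore $o_p(N^{-1/2})$.

\emph{Step 4: coupling.} We use Yurinskii's coupling \citep[Chapter 10, Theorem 10]{pollard}. Let $U$ be a sum of independent centered random vectors in $\mathbb R^p$ whose third absolute moments sum to $\beta$, and let $\eta>0$. There is a centered Gaussian $U'$ with the same covariance such that
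\[
\pr(|U-U'|>3\eta)\le C_0\kappa(1+|\log\kappa|/p),\qquad\kappa=\beta p\eta^{-3},
\]
where $C_0$ is universal.

Let $\Gamma_i$ stack the vectors $D_j^\circ(W_i)-\E D_j^\circ$, $j=0,\ldots,J$. Its dimension and norm are at most $N^{o(1)}$, and its covariance is block diagonal. Divide $1,\ldots,N$ into $\nu=\lceil N^{1/20}\rceil$ nearly equal blocks. Let $U$ stack the partial sums of the $\Gamma_i$ at the block ends. Then $p\le\nu N^{o(1)}$ and $\beta\le\nu^{3/2}N^{1+o(1)}$. With $\eta=N^{2/5}$ we get $\kappa\le N^{-3/40+o(1)}\to0$.

Realize $U'$ as the corresponding partial sums of independent Gaussian vectors $\Gamma_i'$ with the mean and covariance of $\Gamma_i$. For either sequence, Doob's $L^4$ inequality bounds the fourth moment of the largest fluctuation within any block by $\nu(N/\nu)^2N^{o(1)}=N^{39/20+o(1)}$. Thus
\[
\max_{n\le N}\Big|\sum_{i\le n}(\Gamma_i-\Gamma_i')\Big|=o_p(N^{0.49}).
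\]
Define $G_N(t)=N^{1/2}\sum_jn_j^{-1}\sum_{i\le n_j}\Gamma'_{j,i}$. By \eqref{e:cov}, its covariance is $\Sigma_N(s\vee t)$. It differs from $N^{1/2}$ times the first term in Step 3 by $(J+1)\,o_p(N^{-0.01})=o_p(1)$, uniformly in $t$.

\emph{Step 5: variance estimation.} The empirical covariance of the $D_j^\circ(W_i)$, $i\le n_0$, differs from $\Lambda_j^\circ$ by $O(r^2N^{-1/2})$ in mean. Let $\bar e_j=\max_v(\E\|e_j^v\|^2)^{1/2}$. By the Cauchy--Schwarz inequality and the independence of each fold from its fits, replacing $D_j^\circ(W_i)$ by $\wh D_{j,i}$ changes this matrix by at most $\bar e_j^2+2\bar e_j\|D_j^\circ\|$ in mean. Therefore
\[
\E\sup_{t\ge t_0}|\wh\Sigma(t)-\Sigma_N(t)|\le\epsilon^{-1}\sum_j\E|\wh\Lambda_j-\Lambda_j^\circ|=O(Jr^2N^{-1/2}+\rho_N+\rho_N^2)\to0.\qed
\]

\section*{Appendix B: Proof of Theorem~\ref{t:eff}}

We first work under $P$. The map $u\mapsto\Pi_uf$ is right-continuous in $L^2$. To see this, let $f$ be bounded, let $u'>u$, and write $\Pi_{u'}f=g\{W(u')\}$ with $|g|\le\sup|f|$. As $\Pi_uf$ is the best approximation to $\Pi_{u'}f$ by a function of $W(u)$,
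\[
\|\Pi_{u'}f-\Pi_uf\|\le\|g\{W(u')\}-g\{W(u)\}\|\le2\sup|f|\;\pr(u<T_k\le u'\text{ for some }k)^{1/2}.
\]
This tends to zero as $u'\downarrow u$. General $f$ follow by approximation.

For $0\le u<\tau$, let $u_{j(u)}$ be the last grid point not exceeding $u$, and put $\Pi_u^Nf=\E(f\mid\cP_{j(u)})$, computed for a given grid. Let $\Pi_\tau^N$ be the identity. We claim that
\begin{equation}\label{e:unif}
\sup_{0\le u\le\tau}\|\Pi_u^Nf-\Pi_uf\|\overset{p}{\to}0,\qquad f\in L^2(P).
\end{equation}
Fix $u<\tau$. No pilot time lies in $(u_{j(u)},u]$. By the Glivenko--Cantelli theorem, the probability that a new participant has some $T_k$ in this interval tends to zero in probability. Hence $\chi W(u_{j(u)})\to W(u)$ in probability. Approximate $\Pi_uf$ in $L^2$ by a bounded continuous function of $W(u)$. The same function of $\chi W(u_{j(u)})$ is $\cP_{j(u)}$-measurable, so bounded convergence gives $\|\Pi_u^Nf-\Pi_uf\|\overset{p}{\to}0$.

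Now $\|\Pi_u^Nf-\Pi_uf\|^2=\|\Pi_uf\|^2-\|\Pi_u^Nf\|^2$. Both terms are nondecreasing in $u$, and the first is right-continuous. Split $[0,\tau)$ into finitely many intervals $[y,y')$ on which the first term varies by at most $\eta$. On each, the difference is at most $\eta$ plus its value at $y$. This proves \eqref{e:unif}.

The same approximation by continuous functions gives $f_k^\circ\to f_k$, and hence $\xi^\circ\to\xi$, in $L^2$. So
\[
\Lambda_N(u):=\sum_{j:u_j\le u}\Lambda_j^\circ=\var(\Pi_u^N\xi^\circ)
\]
converges uniformly to $\Lambda(u)$ in probability. We have $\Sigma_N(t)=\int\{N/n(t-u)\}\,d\Lambda_N(u)$. The integrand is nondecreasing in $u$ and at most $1/\epsilon$. Replacing $\Lambda_N$ by $\Lambda$ therefore changes the integral by at most $2\epsilon^{-1}\sup_u|\Lambda_N(u)-\Lambda(u)|$. With Theorem~\ref{t:gauss}, this proves the first assertion under $P$. It extends to local sequences by contiguity; see \eqref{e:lan} below.

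Under \eqref{e:A2}, Theorem~\ref{t:gauss} applied to the local sequence now gives $\Sigma_N\to\Sigma$ uniformly, in probability. Hence the finite-dimensional distributions of $G_N$ converge. If $F$ is continuous, so is $\Sigma$. Each coordinate of $G_N$ is distributed as a Brownian motion evaluated at that coordinate's variance, and this variance converges uniformly to a continuous function. This gives asymptotic equicontinuity, and hence weak convergence.\qed

\section*{Appendix C: Proof of Corollary~\ref{c:level}}

As in Appendix A, take the grids to be deterministic. For a true hypothesis, $Z^\ell$ is at most its version centered at $c_\ell^\top V(P_N)$, so it suffices to treat the centered statistics.

(a) Pass to a subsequence along which the $\Sigma_N(t_s)$ converge. The Gaussian probability of no crossing by analysis $s$ is jointly continuous in the covariance and the boundaries, because each standardized contrast is standard normal. As a function of the last boundary, it increases from $0$ to $1-\alpha_{s-1}$, where $\alpha_0=0$. It is also log-concave, since marginals of log-concave functions are log-concave \citep{prekopa}. It therefore takes the value $1-\alpha_s$ exactly once. By induction, each $\wh b_s$ converges in probability to the boundary for the limiting covariance. Theorem~\ref{t:gauss} and Slutsky's lemma give the result.

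(b) The standardized process $c^\top G_N(t)$ has the law of $B\{x_N(t)\}/x_N(t)^{1/2}$, where $x_N(t)=c^\top\Sigma_N(\infty)c/c^\top\Sigma_N(t)c\in[\epsilon,1]$. Also $\sup_t|\wh x(t)-x_N(t)|\overset{p}{\to}0$. For each $\eta>0$, the limit superior is thus at most $\pr[\max_{\epsilon\le x\le1}\{x^{-1/2}B(x)-b(x)\}\ge-\eta]$. Let $\eta\downarrow0$.\qed

\section*{Appendix D: The limit experiment}

Fix $P\in\cM$ and assume \eqref{e:A2}. Along a local sequence with direction $h$,
\begin{equation}\label{e:lan}
\sum_{i=1}^N\log\frac{dP_N}{dP}(W_i)=N^{-1/2}\sum_{i=1}^Nh(W_i)-\tfrac12\|h\|^2+o_P(1)
\end{equation}
\citep[Lemma 3.10.11]{vdvw}. In particular, the product laws are contiguous. The laws of the pilot group under $P_N$ and $P$ have squared Hellinger distance $O(r/N)$. A rule that uses the pilot group can thus be treated as one that uses independent randomization.

\begin{lemma}\label{l:local}
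(a) The direction $h$ of a local sequence lies in $\cS$, and $N^{1/2}\{V(P_N)-V(P)\}\to\langle\xi-V,h\rangle$.
(b) Every $g\in\cS$ is the direction of a local sequence.
(c) If $\phi=c^\top(\xi-V)\ne0$ and $\langle\phi,g\rangle=0$, this sequence can be chosen with $c^\top V(P_N)=c^\top V(P)$ for all $N$.
\end{lemma}

\begin{proof}
(a) Take densities $p_N,p$ with respect to a common measure. Let $f$ have bounded second moments under the $P_N$ and $P$. Then
\[
N^{1/2}(\E_{P_N}f-\E_Pf)=\int f(p_N^{1/2}+p^{1/2})\cdot N^{1/2}(p_N^{1/2}-p^{1/2})\to\langle f,h\rangle ,
\]
because the first factor converges weakly in $L^2$ to $2fp^{1/2}$ and the second converges strongly to $hp^{1/2}/2$. Taking $f=1$ and $f=\nabla_kg$ with $g$ bounded shows that $h\in\cS$. Now take $f=\zeta$.

(b) Write $g=\sum_kg_k(H_k)$ as in Section~\ref{s:complete}. Clip $g_k$ at $\pm N^{1/4}$ and subtract its conditional mean given $(H_{k-1},A_{k-1})$, obtaining $g_k^N$. For large $N$ put $dP_N/dP=\prod_k(1+N^{-1/2}g_k^N)$, and otherwise put $P_N=P$. This alters only the conditional laws of the $X_k$, so $P_N\in\cM$. The ratio tends to $1$ uniformly, and $N^{1/2}(dP_N/dP-1)\to g$ in $L^2(P)$. So the sequence is local with direction $g$.

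(c) Use $g_k^N+\eta\phi_k^N$, $|\eta|\le1$, in this construction. The quantity $N^{1/2}c^\top\{V(P_N)-V(P)\}$ is continuous in $\eta$ and tends to $\eta\|\phi\|^2$. For large $N$ it therefore has a zero $\eta_N$, with $\eta_N\to0$. The resulting sequence has direction $g$.
\end{proof}

By Appendix B, the projections $\Pi_u$ form a resolution of the identity on $L_0^2$. Define
\[
\cI_t=\int F(t-u)\,d\Pi_u .
\]
This is the norm limit of $N^{-1}\sum_i\Pi_{t-E_i}=\int\{n(t-u)/N\}\,d\Pi_u$. For $t\ge t_0$ it has the bounded inverse $\int F(t-u)^{-1}d\Pi_u$, and
\begin{equation}\label{e:op}
\Sigma(t)=\langle\xi-V,\cI_t^{-1}(\xi-V)^\top\rangle .
\end{equation}

\begin{lemma}\label{l:invariant}
The operators $\Pi_u$, $\cI_t$ and $\cI_t^{-1}$ map $\cS$ into $\cS$.
\end{lemma}

\begin{proof}
The variable $I(T_k\le u)\nabla_kg=\nabla_k\{I(T_k\le u)g\}$ belongs to $\cA$ and is a function of $W(u)$. On $\{T_k>u\}$, the record $W(u)$ is a function of $H_k$, so $\Pi_u\{I(T_k>u)\nabla_kg\}=0$. Thus $\Pi_u$ preserves $\cA$. Being self-adjoint, it preserves $\cS$, and so do the spectral integrals.
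\end{proof}

Fix $t_1<\cdots<t_S$, write $\cI_s$ for $\cI_{t_s}$, and let $\cG\subset\cS$ be a finite-dimensional subspace. The next lemma is an asymptotic representation in the spirit of \citet{hirano} and \citet{adusumilli}, adapted to unfinished trajectories.

\begin{lemma}\label{l:limit}
Let $O_N$ be rules as in Theorem~\ref{t:minimax}. Every subsequence has a further subsequence for which there are an outcome $O$ and random linear functionals $U_1,\ldots,U_S$ on $\cG$ with the following properties.
\begin{enumerate}
\item[(a)] The $U_s$ are jointly centered Gaussian, with $\cov\{U_s(g),U_{s'}(g')\}=\langle g,\cI_{\min(s,s')}g'\rangle$.
\item[(b)] $U_{s+1}-U_s$ is independent of the $\sigma$-field generated by $U_1,\ldots,U_s$ and the events $\{O=o\}$ with $s(o)\le s$.
\item[(c)] For every local sequence with direction $g\in\cG$,
\[
P_N(O_N=o)\to\E\{I(O=o)\cL_{s(o)}(g)\},\qquad\cL_s(g)=\exp\{U_s(g)-\tfrac12\langle g,\cI_sg\rangle\}.
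\]
\end{enumerate}
\end{lemma}

\begin{proof}
Imagine all trajectories completed, and let $U_{N,s}(g)=N^{-1/2}\sum_i(\Pi_{t_s-E_i}g)(W_i)$. Include an index $S+1$ with $t_{S+1}=\infty$, for which $\cI_{S+1}$ is the identity. Under $P$, choose a subsequence along which $(O_N,U_{N,1},\ldots,U_{N,S+1})$ converges in law.

Given the data at $t_s$ and the auxiliary randomization, the variables
\[
y_i=\{(\Pi_{t_{s+1}-E_i}-\Pi_{t_s-E_i})g\}(W_i)
\]
are independent and centered. Their squares are uniformly integrable, as each $y_i$ is a difference of conditional expectations of $g$. Hence the conditional Lindeberg sums tend to zero in mean. By the weak law of large numbers, the average conditional variance tends in probability to $\langle g,(\cI_{s+1}-\cI_s)g\rangle$. So the conditional characteristic function of $U_{N,s+1}(g)-U_{N,s}(g)$ converges in probability to a nonrandom Gaussian one. The same argument, without conditioning, applies to $U_{N,1}$. This proves (a) and (b), including the index $S+1$.

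By \eqref{e:lan} and Le Cam's third lemma, $P_N(O_N=o)\to\E\{I(O=o)\cL_{S+1}(g)\}$. By (b), we may replace $S+1$ by $s(o)$.
\end{proof}

Let $\phi=C(\xi-V)$ have nonsingular covariance, and put
\[
\Omega_s=C\Sigma(t_s)C^\top,\qquad k_s=\Omega_s^{-1}\cI_s^{-1}\phi .
\]
By Lemma~\ref{l:invariant}, we may take $\cG$ to contain the coordinates of $k_1,\ldots,k_S$. Let $\cG_0=\{g\in\cG:\langle\phi,g\rangle=0\}$. Define the efficient score $R_s=U_s(k_s)$, and let the nuisance score $M_s$ be the restriction of $U_s$ to $\cG_0$.

By \eqref{e:op}, $\langle\phi,k_s^\top\rangle$ is the identity matrix. So $k_{s'}-k_s$ has coordinates in $\cG_0$. Each $h\in\cG$ equals $\theta^\top k_s+g_s$, where $\theta=\langle\phi,h\rangle$ is its drift and $g_s\in\cG_0$. For $s\le s'$,
\begin{align}
R_{s'}&=R_s+M_s(k_{s'}-k_s)+(U_{s'}-U_s)(k_{s'}),\label{e:step}\\
\cov\{R_s,U_{s'}(g)\}&=\langle k_s,\cI_sg\rangle=\Omega_s^{-1}\langle\phi,g\rangle .\label{e:orth}
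\end{align}
By \eqref{e:orth}, $(R_1,\ldots,R_s)$ is independent of $M_s$. Moreover, under the law with density $\cL_S(h)$, the sequence $\Omega_sR_s$ is distributed as $\theta+CG(t_s)$.

\section*{Appendix E: Proof of Theorem~\ref{t:ump}}

\subsection*{Finitely many analyses}

Part (a) follows from Theorem~\ref{t:eff}. For part (b) it suffices to treat $\theta>0$; otherwise change the signs of $c$ and $\delta$ and interchange the two decisions. The proof combines the Neyman structure of similar tests \citep[Chapter 4]{lehmann} with a monotone backward induction of the kind used by \citet{sobel}. The Lagrange multipliers are allowed to depend on the nuisance score.

The outcomes are $(s,+)$ for efficacy at $t_s$, $(s,-)$ for futility at $t_s$, and $\circ$ for never stopping, with $s(\circ)=S$. Let $h$ be the direction of the alternative. Apply Lemma~\ref{l:limit} with $C=c^\top$ and $\cG$ spanned by $h,k_1,\ldots,k_S$. Let $O^*$ be the rule that applies the boundaries $a_s=a(t_s)/\sigma(t_s)$ and $b_s=b(t_s)/\sigma(t_s)$ to $R_s$, and put $p_o=\pr(O^*=o)$. Take weights with
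\[
\gamma(1,-)\le\cdots\le\gamma(S,-)\le\gamma(\circ)\le\gamma(S,+)\le\cdots\le\gamma(1,+).
\]
We show that
\begin{equation}\label{e:goal}
\E\{\gamma(O)\cL_{s(O)}(h)\}\le\E\{\gamma(O^*)\cL_{s(O^*)}(h)\}.
\end{equation}
The indicator of $\Eff(t)$ and minus the indicator of $\Fut(t)$ are such weights. As the initial subsequence is arbitrary, \eqref{e:goal} proves (b).

By \eqref{e:similar} and Lemmas~\ref{l:local}(c) and~\ref{l:limit}(c), $\E[\{I(O=o)-p_o\}\exp\{M_{s(o)}(g)\}]=0$ for all $g\in\cG_0$. Uniqueness of Laplace transforms gives
\begin{equation}\label{e:neyman}
\pr(O=o\mid M_{s(o)})=p_o .
\end{equation}
The same holds for $O^*$, by the independence noted after \eqref{e:orth}. If a boundary value is infinite, then neither rule uses the corresponding outcome, and we omit it below.

Write $\cL_s(h)=l_s(R_s,M_s)$, where
\[
l_s(x,m)=\exp\{\theta x+m(g_s)-\tfrac12\langle h,\cI_sh\rangle\}
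\]
is strictly increasing in $x$. With $\Delta=U_{s+1}-U_s$, equation \eqref{e:step} shows that the state $(x,m)$ at analysis $s$ moves to
\[
\big(x+m(k_{s+1}-k_s)+\Delta(k_{s+1}),\ m+\Delta|_{\cG_0}\big).
\]
The second component does not involve $x$, and the first is $x$ plus a term that does not involve $x$. Since $\theta(k_{s+1}-k_s)+g_{s+1}=g_s$, the value of $l_{s+1}$ at the new state is $l_s(x,m)$ times a positive function of $\Delta$ with mean one.

Say that a function $w$ has \emph{slope} in an interval at analysis $s$ if, for all $m$ and $x<x'$, that interval contains
\[
\frac{w(x',m)-w(x,m)}{l_s(x',m)-l_s(x,m)} .
\]
Start from $w_S=\gamma(\circ)l_S$, and define backward
\begin{align*}
y_s^+(x,m)&=w_s(b_s,m)+\gamma(s,+)\{l_s(x,m)-l_s(b_s,m)\},\\
y_s^-(x,m)&=w_s(a_s,m)+\gamma(s,-)\{l_s(x,m)-l_s(a_s,m)\},\\
\bar w_s&=\max(y_s^-,w_s,y_s^+).
\end{align*}
Let $w_{s-1}(x,m)$ be the mean of $\bar w_s$ after one transition from $(x,m)$. All these functions grow at most exponentially, so all expectations exist.

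Suppose that $w_s$ has slope in $[\gamma(s,-),\gamma(s,+)]$, as it does for $s=S$. Then $y_s^+\ge w_s$ for $x\ge b_s$, and $y_s^+\le w_s$ for $x\le b_s$. Likewise $y_s^-\ge w_s$ for $x\le a_s$, and $y_s^-\le w_s$ for $x\ge a_s$. So the maximum is attained by $y_s^+$ above $b_s$, by $y_s^-$ below $a_s$, and by $w_s$ in between. Also $\bar w_s$ has slope in $[\gamma(s,-),\gamma(s,+)]$. By the form of the transition, so does $w_{s-1}$. This interval is contained in $[\gamma(s-1,-),\gamma(s-1,+)]$, which continues the induction.

Pay $y_s^\pm(R_s,M_s)$ for outcome $(s,\pm)$, and $w_S(R_S,M_S)$ for outcome $\circ$. By Lemma~\ref{l:limit}(b) and backward induction, the mean payoff of $O$ is at most $\E\bar w_1(R_1,M_1)$, and $O^*$ attains this value. The payoff for outcome $o$ has the form
\[
\gamma(o)\cL_{s(o)}(h)+\lambda_o(M_{s(o)})
\]
for an integrable $\lambda_o$. By \eqref{e:neyman}, the second term contributes $\sum_op_o\E\lambda_o(M_{s(o)})$ to the mean payoff of both rules. Subtracting it gives \eqref{e:goal}.

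\subsection*{Continuous monitoring}

On the score scale, the Gaussian path is $y(t)=\{\theta+c^\top G(t)\}/\sigma^2(t)$, and the boundaries are $a/\sigma$ and $b/\sigma$. The path is continuous, and its initial value has a normal density and is independent of its increments. Adding a constant $\eta$ to the path thus changes its law by $O(\eta)$ in total variation. The event $\Eff(t)$ is increasing in the path, and $\Fut(t)$ is decreasing. A uniformly small perturbation of $y$ is sandwiched between $y-\eta$ and $y+\eta$, so Theorem~\ref{t:eff} gives (a).

Fix $t^*\in\cT$, and take a finite set of analysis times running from $\min\cT$ to $t^*$. Let $\alpha'_\theta$ and $\beta'_\theta$ refer to the boundary rule restricted to these times. Suppose that the distances of $y$ from the finite boundaries oscillate by less than $\eta$ between consecutive times. Then each event of the restricted rule lies between the corresponding events of the continuous rule for $y-\eta$ and $y+\eta$. Hence, for each $\theta$, the differences $\alpha'_\theta-\alpha_\theta$ and $\beta'_\theta-\beta_\theta$ tend to zero uniformly over the chosen times as the mesh shrinks.

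Now take a competitor satisfying \eqref{e:similar}. Choose $\rho_+>\alpha_0(t^*)$ and $\rho_->\beta_0(t^*)$ with $\rho_++\rho_-=1$, and fix $\eta\in(0,1)$. Modify the competitor as follows. With probability $\eta$, stop at $\min\cT$, declaring efficacy or futility with probabilities $\rho_+$ and $\rho_-$. Otherwise follow the competitor until $t^*$, deferring each stop to the next chosen time. The null spending of this rule is
\[
\alpha''=\eta\rho_++(1-\eta)\alpha_0,\qquad\beta''=\eta\rho_-+(1-\eta)\beta_0 .
\]
For a fine enough mesh, $\alpha''\ge\alpha_0'$ and $\beta''\ge\beta_0'$ at all chosen times, and the total excess at $t^*$ is at most $2\eta$.

By the quantile coupling, we can randomly postpone or cancel stops, keeping their type, so that the null spending becomes exactly $\alpha_0'$ and $\beta_0'$. This randomization depends only on the time and type of the stop. The resulting rule therefore satisfies \eqref{e:similar} for the restricted boundary rule, and the finite case applies to it.

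Its status at $t^*$ differs from that of the competitor on an event with limiting probability at most $3\eta$ under $P$. By \eqref{e:lan}, Le Cam's third lemma and the Cauchy--Schwarz inequality, the probability of this event under $P_N$ has limit superior at most $(3\eta)^{1/2}e^{\|h\|^2/2}$. Let the mesh, and then $\eta$, tend to zero.\qed

\section*{Appendix F: Proof of Theorem~\ref{t:minimax}}

The converse follows from Theorem~\ref{t:eff}. The direct part is a sequential form of the Hunt--Stein argument \citep[Chapter 8]{lehmann}. Let $\bar\varrho(\theta)$ be the supremum in the theorem, and let $\cG$ be spanned by the coordinates of $k_1,\ldots,k_S$.

A \emph{procedure} is a family of nonnegative functions $p_o$ of $U=(U_1,\ldots,U_S)$ that sum to one, where $p_o$ depends only on $U_1,\ldots,U_{s(o)}$. We regard them as elements of $L^\infty$ of the law of $U$. Let $\mathcal K$ be the set of procedures with
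\[
\sum_o\varrho(\langle\phi,g\rangle,o)\,\E\{p_o\cL_S(g)\}\le\bar\varrho(\langle\phi,g\rangle)\qquad\text{for all }g\in\cG .
\]
By Lemmas~\ref{l:local} and~\ref{l:limit}, $\mathcal K$ contains $p_o=\pr(O=o\mid U)$. It is convex and weak-$*$ compact.

The law with density $\cL_S(g)$ is that of $U+\mu(g)$, where $\mu(g)=\cov\{U,U_S(g)\}$ is linear in $g$. For $g\in\cG_0$, the maps $p\mapsto p\{\cdot+\mu(g)\}$ are affine and weak-$*$ continuous, commute, and preserve $\mathcal K$. The Markov--Kakutani theorem states that commuting continuous affine self-maps of a nonempty compact convex set in a locally convex space have a common fixed point. Let $p$ be such a point.

Fix $o$, put $s=s(o)$, and let $Q_s$ be the residual from the linear regression of $(U_1,\ldots,U_s)$ on $M_s$. Then $Q_s$ is independent of $M_s$ and is unchanged by the translations. For bounded $f$ and $g\in\cG_0$, invariance gives
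\[
\E\big[\{p_o-\E(p_o\mid Q_s)\}f(Q_s)\cL_s(g)\big]=0 .
\]
By uniqueness of Laplace transforms, $p_o$ is almost surely a function of $Q_s$.

By \eqref{e:orth}, $R_1,\ldots,R_s$ are also functions of $Q_s$. By \eqref{e:step}, the differences $R_{s'}-R_s$, $s'>s$, are jointly independent of $Q_s$. Therefore $\widetilde p_o=\E(p_o\mid R_1,\ldots,R_S)$ depends only on $R_1,\ldots,R_s$. These functions define a rule $\widetilde O$ in the Gaussian trial. If it has not yet stopped at analysis $s$, it announces an outcome $o$ with $s(o)=s$ with probability
\[
\widetilde p_o\Big/\Big(1-\sum_{o':s(o')<s}\widetilde p_{o'}\Big).
\]
Finally, $g=\theta^\top k_S$ has drift $\theta$, and $\cL_S(g)$ is a function of $R_S$. Thus $\pr_\theta(\widetilde O=o)=\E\{\widetilde p_o\cL_S(g)\}=\E\{p_o\cL_S(g)\}$, and the risk of $\widetilde O$ is at most $\bar\varrho(\theta)$.\qed

\begin{thebibliography}{99}\small

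\bibitem[Adusumilli(2023)]{adusumilli} Adusumilli, K. (2023). Optimal tests following sequential experiments. arXiv:2305.00403.

\bibitem[Brown et~al.(1979)]{brown} Brown, L.~D., Cohen, A., and Strawderman, W.~E. (1979). Monotonicity of Bayes sequential tests. \emph{Annals of Statistics}, 7, 1222--1230.

\bibitem[Chernozhukov et~al.(2018)]{chernozhukov} Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal}, 21, C1--C68.

\bibitem[Gy\"orfi et~al.(2002)]{gyorfi} Gy\"orfi, L., Kohler, M., Krzy\.zak, A., and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

\bibitem[Hirano and Porter(2023)]{hirano} Hirano, K. and Porter, J.~R. (2023). Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117.

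\bibitem[Jennison and Turnbull(1997)]{jt1997} Jennison, C. and Turnbull, B.~W. (1997). Group-sequential analysis incorporating covariate information. \emph{Journal of the American Statistical Association}, 92, 1330--1341.

\bibitem[Lan and DeMets(1983)]{lan} Lan, K.~K.~G. and DeMets, D.~L. (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika}, 70, 659--663.

\bibitem[Lehmann and Romano(2005)]{lehmann} Lehmann, E.~L. and Romano, J.~P. (2005). \emph{Testing Statistical Hypotheses}, 3rd edition. Springer.

\bibitem[Lindon and Kallus(2026)]{lindon} Lindon, M. and Kallus, N. (2026). Design-based anytime-valid inference for randomized experiments with delayed outcomes and staggered entry. arXiv:2603.25971.

\bibitem[Manschot et~al.(2022)]{manschot} Manschot, C., Laber, E., and Davidian, M. (2022). Interim monitoring of sequential multiple assignment randomized trials using partial information. arXiv:2209.06306.

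\bibitem[Murphy(2005)]{murphy2005} Murphy, S.~A. (2005). An experimental design for the development of adaptive treatment strategies. \emph{Statistics in Medicine}, 24, 1455--1481.

\bibitem[Newey and Robins(2018)]{newey} Newey, W.~K. and Robins, J.~M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

\bibitem[Pollard(2002)]{pollard} Pollard, D. (2002). \emph{A User's Guide to Measure Theoretic Probability}. Cambridge University Press.

\bibitem[Pr\'ekopa(1973)]{prekopa} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum}, 34, 335--343.

\bibitem[Robins and Rotnitzky(1992)]{robins} Robins, J.~M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In \emph{AIDS Epidemiology: Methodological Issues}, 297--331. Birkh\"auser.

\bibitem[Scharfstein et~al.(1997)]{scharfstein} Scharfstein, D.~O., Tsiatis, A.~A., and Robins, J.~M. (1997). Semiparametric efficiency and its implication on the design and analysis of group-sequential studies. \emph{Journal of the American Statistical Association}, 92, 1342--1350.

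\bibitem[Sobel(1953)]{sobel} Sobel, M. (1953). An essentially complete class of decision functions for certain standard sequential problems. \emph{Annals of Mathematical Statistics}, 24, 319--337.

\bibitem[Tsiatis(2006)]{tsiatis2006} Tsiatis, A.~A. (2006). \emph{Semiparametric Theory and Missing Data}. Springer.

\bibitem[Tsiatis and Davidian(2022)]{td2022} Tsiatis, A.~A. and Davidian, M. (2022). Group sequential methods for interim monitoring of randomized clinical trials with time-lagged outcome. arXiv:2204.10739.

\bibitem[Tsiatis and Davidian(2025)]{td2025} Tsiatis, A.~A. and Davidian, M. (2025). Independent increments and group sequential tests. arXiv:2506.15599.

\bibitem[Tsiatis et~al.(2020)]{tsiatis2019} Tsiatis, A.~A., Davidian, M., Holloway, S.~T., and Laber, E.~B. (2020). \emph{Dynamic Treatment Regimes: Statistical Methods for Precision Medicine}. Chapman \& Hall/CRC.

\bibitem[van der Vaart and Wellner(1996)]{vdvw} van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

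\bibitem[Van Lancker et~al.(2022)]{vanlancker} Van Lancker, K., Betz, J., and Rosenblum, M. (2022). Combining covariate adjustment with group sequential, information adaptive designs to improve randomized trial efficiency. arXiv:2201.12921.

\bibitem[Wager et~al.(2016)]{wager} Wager, S., Du, W., Taylor, J., and Tibshirani, R.~J. (2016). High-dimensional regression adjustments in randomized experiments. \emph{Proceedings of the National Academy of Sciences}, 113, 12673--12678.

\bibitem[Wang et~al.(2025)]{wang} Wang, Z., Cheng, Y., and Wahed, A.~S. (2025). Interim analysis in sequential multiple assignment randomized trials for survival outcomes. arXiv:2504.03143.

\bibitem[Wu et~al.(2023)]{wu} Wu, L., Wang, J., and Wahed, A.~S. (2023). Interim monitoring in sequential multiple assignment randomized trials. \emph{Biometrics}, 79, 368--380.

\bibitem[Zhang et~al.(2013)]{zhang2013} Zhang, B., Tsiatis, A.~A., Laber, E.~B., and Davidian, M. (2013). Robust estimation of optimal dynamic treatment regimes for sequential treatment decisions. \emph{Biometrika}, 100, 681--694.

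\end{thebibliography}

\end{document}
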